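# Greedy expansions in general orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac, Ansorena, Ciaurri and Varona proved that the Jacobi polynomials with $\min\{\alpha,\beta\}>-1/2$ are a quasi-greedy basis of $L_p$ only for $p=2$. We prove this for the orthogonal polynomials of every measure on the line with a nonzero absolutely continuous part. More generally, quasi-greediness in $L_p(\mu)$ fails whenever the upper Hausdorff dimension of $\mu$ exceeds $\min\{p,p'\}/2$. When there is an absolutely continuous part, we obtain the optimal general lower bound $N^{|1/p-1/2|}$ for the Lebesgue constants of the greedy algorithm. Some hypothesis on $\mu$ is necessary: we construct a nonatomic measure with support $[-1,1]$ whose orthogonal polynomials are a greedy basis of $L_p(\mu)$ for all $1<p<\infty$.

## 1. Introduction

### Definitions

Throughout, $\mu$ is a Borel probability measure on $\mathbb R$ with infinite support and finite moments of all orders. Its orthonormal polynomials, with positive leading coefficients, are $\varphi_0=1,\varphi_1,\dots$, and $\|\cdot\|_t$ is the norm of $L_t(\mu)$. Scalars are real; the negative results then hold for complex scalars too. For $1\le p<\infty$ with conjugate exponent $p'$, put
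$$r=\min\{p,p'\},\qquad q=\max\{p,p'\},\qquad \tau=\Big|\frac1p-\frac12\Big|=\frac1r-\frac12=\frac12-\frac1q .$$

We work in $X=L_p(w^p d\mu)$, with norm $\|f\|_X=\|fw\|_p$. Unless a weight is mentioned, $w=1$. The normalized system and its coefficient functionals are
$$e_n=\frac{\varphi_n}{\|\varphi_n\|_X},\qquad c_n(f)=\|\varphi_n\|_X\int f\varphi_n\,d\mu .$$
The supremum of the norms of these functionals is
$$B=\sup_n\|\varphi_nw\|_p\,\|\varphi_n/w\|_{p'}.$$

Suppose $B<\infty$. For a finite set $A$, let $P_Af=\sum_{n\in A}c_n(f)e_n$. The set $A$ is *greedy* for $f$ if $|c_n(f)|\ge|c_k(f)|$ whenever $n\in A$ and $k\notin A$. Let $\sigma_m(f)$ be the distance from $f$ to the linear combinations of $m$ of the $e_n$. The *quasi-greedy constant* $\mathbf g_N$ and the *Lebesgue constant* $\mathbf L_N$ are the least numbers such that
$$\|P_Af\|_X\le \mathbf g_N\|f\|_X,\qquad \|f-P_Af\|_X\le \mathbf L_N\,\sigma_{|A|}(f)$$
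for every $f\in X$ and every greedy set $A$ of $f$ with $|A|\le N$. Both are at least $1$, and $\mathbf g_N\le1+\mathbf L_N$.

If $B=\infty$, the uniform boundedness principle gives an $f\in X$ whose coefficients are unbounded or undefined. The decreasing rearrangement of its series does not exist, and we set $\mathbf g_N=\mathbf L_N=\infty$.

The system is a *quasi-greedy basis* of $X$ if $B<\infty$ and, for every $f\in X$, the series $\sum c_n(f)e_n$ converges to $f$ when arranged by decreasing $|c_n(f)|$. By Wojtaszczyk's theorem [16], this implies $\sup_N\mathbf g_N<\infty$. A basis is *greedy* if $\sup_N\mathbf L_N<\infty$. Equivalently, it is unconditional and democratic [7].

Constants implicit in $\lesssim$ and $\asymp$ may depend on $\mu$, $p$, $w$ and fixed auxiliary exponents, but not on $n$, $N$ or $f$.

### Previous results

The trigonometric system is not quasi-greedy in $L_p$ for $p\ne2$ (Córdoba and Fernández [4], Temlyakov [15]). Its Lebesgue constants have order $N^\tau$ [15], and Nielsen [11] showed that no weight makes it quasi-greedy for $p\neq2$. For recent results on pointwise divergence for characters, see [12]. On the other hand, there is a uniformly bounded orthonormal basis that is quasi-greedy in every $L_p$, $1<p<\infty$ [10]. So orthogonality and size estimates alone give no obstruction.

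For orthogonal polynomials, the basic result is due to Albiac, Ansorena, Ciaurri and Varona [2, Theorem 1.1]:

> For $\min\{\alpha,\beta\}>-1/2$, the Jacobi polynomials are a quasi-greedy basis of $L_p((1-x)^\alpha(1+x)^\beta dx)$ if and only if $p=2$.

Their proof uses Darboux's asymptotic formula. Albiac, Ansorena and Berná [1] later developed estimates for Lebesgue constants of general bases, with the Jacobi system among their examples. I know of no earlier result of this type for general measures, where asymptotic formulas are not available.

### New results

The upper Hausdorff dimension of $\mu$ is
$$\dim\mu=\inf\{\dim_H S: S\text{ Borel},\ \mu(S)=1\}.$$
It equals $1$ if $\mu$ has a nonzero absolutely continuous part. Put $\kappa=1$ for $p>2$ and $\kappa=2$ for $p<2$.

**Theorem A.** *Let $1\le p<\infty$, $p\ne2$, and suppose $\dim\mu>\frac12\min\{p,p'\}$. Then the orthogonal polynomials of $\mu$ are not a quasi-greedy basis of $L_p(\mu)$. More precisely,*
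$$\mathbf L_N\gtrsim N^{\delta}\quad\text{and}\quad \mathbf g_N\gtrsim N^{\delta/\kappa}\qquad\text{for every }\ \delta<\frac1r-\frac1{2\dim\mu}.$$

An orthonormal basis of a Hilbert space is quasi-greedy, so we obtain the following.

**Corollary.** *Suppose $\dim\mu=1$ and the polynomials are dense in $L_2(\mu)$, as they are when $\mu$ has compact support. Then the orthogonal polynomials are a quasi-greedy basis of $L_p(\mu)$ if and only if $p=2$.*

This contains the theorem of [2] and extends it to all $\alpha,\beta>-1$. It also applies to every nonzero integrable weight on $[-1,1]$, with any finite singular measure on $[-1,1]$ added. No regularity, positivity or Szegő condition is needed. Theorem A applies to singular measures of smaller dimension as well. For the middle-thirds Cantor measure it covers $1\le p\le1.26$ and $p\ge4.82$.

**Theorem B.** *Suppose $\mu$ has a nonzero absolutely continuous part, and let $1\le p<\infty$, $p\ne2$.*

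*(a) If the support of $\mu$ is unbounded and $w=1$, then $B=\infty$.*

*(b) If the support is compact, then for every strictly positive weight $w\in L_p(\mu)$,*
$$\mathbf L_N\gtrsim N^{\tau},\qquad 
\mathbf g_N\gtrsim\begin{cases}N^\tau,&p>2,\\ N^{\tau/2}(\log eN)^{-1/4},&p<2.\end{cases}$$

*(c) If $\sup_n\|\varphi_n\|_\infty<\infty$ and $w=1$, then $\mathbf L_N\asymp N^\tau$, and $\mathbf g_N\asymp N^\tau$ for $p>2$.*

Part (c) applies to the Chebyshev polynomials, so the bounds $N^\tau$ in (b) are optimal for this class of measures. Part (a) excludes mean convergence of the Fourier series on all of $L_p(\mu)$, in any order of summation. It extends Pollard's negative result for Hermite and Laguerre series [14].

**Theorem C.** *There is a nonatomic probability measure $\mu$ with support $[-1,1]$ whose normalized orthogonal polynomials are a greedy basis of $L_p(\mu)$ for every $1<p<\infty$. In particular, they are unconditional and quasi-greedy.*

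Earlier positive results for the ordinary partial sums, for certain discrete measures, are due to Obermaier and Szwarc [13].

I do not know whether the dimension threshold in Theorem A is optimal. The bounds for $\mathbf g_N$ with $p<2$ are not claimed to be sharp.

### Method

For every measure there is a polynomial of degree less than $N$ whose $L_p$ and $L_2$ norms differ by a factor of order at least $N^\tau$ (Section 3). If the system is quasi-greedy, some $\varphi_n$ with $n<N$ must then be almost as concentrated (Section 2). The Christoffel–Darboux formula forbids this when $\dim\mu$ is large (Section 4).

In Sections 2–6 we assume $p\ne2$.

## 2. Greedy constants and coefficient norms

Assume $B<\infty$. For $f=\sum_{n<N}c_ne_n$, let $c_1^*\ge\dots\ge c_N^*$ be the moduli of the coefficients in decreasing order. Define
$$R_N=\sup_f\frac{\|f\|_X}{\|c\|_{\ell_2}}\quad(p>2),\qquad R_N=\sup_f\frac{\|c\|_{\ell_2}}{\|f\|_X}\quad(p<2),$$
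where $f$ ranges over the nonzero polynomials of degree less than $N$. The next lemma is a quantitative form of standard arguments from [16] and [3].

**Lemma 1.** *We have*
$$R_N\lesssim \mathbf L_N,\qquad R_N\lesssim \mathbf g_N^{\kappa}\sqrt{\log eN}.\tag{1}$$
*If $p>2$, then every polynomial $f$ of degree less than $N$ satisfies*
$$\|f\|_X\lesssim \mathbf g_N\sum_{k=1}^N c_k^*k^{-1/2}.\tag{2}$$

*Proof.* By Khintchine's inequality, with independent random signs,
$$\Big(\mathbb E\Big\|\sum\pm b_ne_n\Big\|_X^p\Big)^{1/p}\asymp\Big\|\Big(\sum b_n^2e_n^2\Big)^{1/2}\Big\|_X .$$
By Minkowski's inequality in $L_{p/2}$, the right side is at most $\|b\|_{\ell_2}$ for $p>2$. By the reverse Minkowski inequality, it is at least $\|b\|_{\ell_2}$ for $p<2$. So for each finite sequence $b$ there is a choice of signs with
$$\Big\|\sum\pm b_ne_n\Big\|_X\lesssim\|b\|_{\ell_2}\quad(p>2),\qquad \Big\|\sum\pm b_ne_n\Big\|_X\gtrsim\|b\|_{\ell_2}\quad(p<2).\tag{3}$$

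Let $|A|\le N$ and $F=f-P_Af+t\sum_{n\in A}e_n$. For large $t$ the set $A$ is greedy for $F$. Also $F-P_AF=f-P_Af$ and $\sigma_{|A|}(F)\le\|f\|_X$. Hence $\|I-P_A\|\le\mathbf L_N$. The sign change $I-2P_A$ therefore has norm at most $3\mathbf L_N$, and it is its own inverse. Together with (3), this gives $R_N\lesssim\mathbf L_N$.

Now order the indices so that $|c_{n_j}|=c_j^*$. With $\operatorname{sgn}0=1$, put
$$u_k=\sum_{j\le k}\operatorname{sgn}(c_{n_j})e_{n_j},\qquad G_k=\sum_{j\le k}c_{n_j}e_{n_j}.$$
If all nonzero coefficients of a vector are $\pm1$, every subset of its support is greedy. Hence changing signs in $u_k$ changes its norm by a factor of at most $2\mathbf g_N$, in either direction. By (3),
$$\|u_k\|_X\lesssim\mathbf g_N\sqrt k\quad(p>2),\qquad \sqrt k\lesssim\mathbf g_N\|u_k\|_X\quad(p<2).$$

For $p>2$, write $f=\sum_k(c_k^*-c_{k+1}^*)u_k$, with $c_{N+1}^*=0$. Summation by parts gives (2). Applying the Cauchy–Schwarz inequality to (2) gives the second part of (1).

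For $p<2$ and $c_k^*>0$, put $t_j=c_k^*/c_j^*$, so that $0<t_1\le\dots\le t_k=1$. Then
$$c_k^*u_k=G_k-\sum_{j<k}(t_{j+1}-t_j)G_j,$$
which has norm at most $2\mathbf g_N\|f\|_X$. Thus $c_k^*\lesssim\mathbf g_N^2k^{-1/2}\|f\|_X$. Squaring and summing over $k\le N$ finishes the proof. ∎

## 3. A concentrated polynomial for every measure

**Lemma 2.** *For every $\mu$ and $N\ge1$ there is a nonzero polynomial $f$ of degree less than $N$ such that*
$$\|f\|_p\ge(N/4)^{\tau}\|f\|_2\quad(p>2),\qquad \|f\|_2\ge(N/4)^{\tau}\|f\|_p\quad(1\le p<2).$$

The proof adapts the familiar Cauchy–Schwarz argument that a set with a small sumset has large additive energy.

*Proof.* Put $m=\lceil N/2\rceil$ and $K(x,y)=\sum_{n<m}\varphi_n(x)\varphi_n(y)$. The polynomial $f_y=K(\cdot,y)^2$ has degree at most $2m-2<N$, and $\|f_y\|_1=K(y,y)\ge1$. Expand
$$K(x,y)^2=\sum_{j,k=0}^{2m-2}t_{jk}\varphi_j(x)\varphi_k(y).$$
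By orthonormality and the Cauchy–Schwarz inequality,
$$S:=\sum_jt_{jj}=\int K(y,y)^2d\mu(y)\ge\Big(\int K(y,y)\,d\mu(y)\Big)^2=m^2 .$$
Therefore
$$\int\|f_y\|_2^2\,d\mu(y)=\sum_{j,k}t_{jk}^2\ge\frac{S^2}{2m-1}\ge\frac m2S\ge\frac N4\int\|f_y\|_1^2\,d\mu(y).$$
So some $f=f_y$ satisfies $\|f\|_2^2\ge(N/4)\|f\|_1^2$.

The function $\psi(t)=\log\|f\|_{1/t}$ is convex on $(0,1]$. Hence, for every $t\ne1/2$ in this interval,
$$\frac{\psi(t)-\psi(1/2)}{t-1/2}\le\frac{\psi(1)-\psi(1/2)}{1/2}\le-\log(N/4).$$
Take $t=1/p$. ∎

## 4. Orthogonal polynomials cannot concentrate too much

We use the recurrence
$$x\varphi_n=a_{n+1}\varphi_{n+1}+b_n\varphi_n+a_n\varphi_{n-1},$$
where $a_0=0$ and $a_n=\int x\varphi_n\varphi_{n-1}\,d\mu>0$ for $n\ge1$. We also use the Christoffel–Darboux formula
$$K_n(x,y):=\sum_{k<n}\varphi_k(x)\varphi_k(y)=a_n\frac{\varphi_n(x)\varphi_{n-1}(y)-\varphi_{n-1}(x)\varphi_n(y)}{x-y}.\tag{4}$$
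For $n\ge1$, orthonormality gives
$$\int K_n(x,y)\,d\mu(y)=1,\quad \int K_n(x,y)^2d\mu(y)=K_n(x,x),\quad \int K_n(x,x)\,d\mu(x)=n.\tag{5}$$
Write $I(x,\rho)=[x-\rho,x+\rho]$. Let $|E|$ denote the Lebesgue measure of a set $E\subset\mathbb R$, and let $\mu'$ be the density of the absolutely continuous part of $\mu$.

**Lemma 3.** *Suppose either that $0<s<\dim\mu$, or that $s=1$ and $\mu$ has a nonzero absolutely continuous part. Then*
$$a_n\|\varphi_n\|_1\|\varphi_{n-1}\|_1\gtrsim n^{1-1/s}\qquad(n\ge1).\tag{6}$$

Combining (4) with the Hilbert transform is a classical device, used by Pollard [14]. Lower bounds for integrals of $|\varphi_n|$, for measures on $[-1,1]$ with $\mu'>0$ almost everywhere, are due to Máté, Nevai and Totik [9].

*Proof.* **Case $s=1$.** We use Kolmogorov's inequality for measures [8]. For a finite signed measure $\nu$, the limit
$$H\nu(x)=\lim_{\rho\to0}\int_{|x-y|>\rho}\frac{d\nu(y)}{x-y}$$
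exists for Lebesgue almost every $x$, and $|\{|H\nu|>t\}|\le C\|\nu\|/t$ with an absolute constant $C$.

Since $\mu$ has at most countably many atoms, (4) and (5) give, for Lebesgue almost every $x$,
$$1=a_n\big(\varphi_n(x)H(\varphi_{n-1}\mu)(x)-\varphi_{n-1}(x)H(\varphi_n\mu)(x)\big).\tag{7}$$
Choose $\varepsilon>0$ and a set $E$ with $0<|E|<\infty$ on which $\mu'\ge\varepsilon$. Then $\int_E|\varphi_k|\,dx\le\|\varphi_k\|_1/\varepsilon$. So there is a constant $M$, independent of $k$, such that each of the sets
$$\{x\in E:|\varphi_k(x)|>M\|\varphi_k\|_1\},\qquad\{x\in E:|H(\varphi_k\mu)(x)|>M\|\varphi_k\|_1\}$$
has measure at most $|E|/5$. Evaluate (7) at a point of $E$ outside the four sets with $k=n-1,n$. This gives $1\le2M^2a_n\|\varphi_n\|_1\|\varphi_{n-1}\|_1$.

**Case $0<s<\dim\mu$.** Here $s<1$. The set where $\limsup_{\rho\to0}\rho^{-s}\mu(I(x,\rho))=\infty$ has zero $s$-dimensional Hausdorff measure [5, Proposition 4.9]. It therefore does not have full $\mu$-measure. So there are a Borel set $E$ with $\theta:=\mu(E)>0$ and a constant $M$ such that
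$$\mu(I(x,\rho))\le M\rho^s\qquad(x\in E,\ \rho>0).$$
It follows that $\mu(E\cap I(y,\rho))\le M(2\rho)^s$ for every $y\in\mathbb R$.

By (5) and Markov's inequality, the set $E_n=\{x\in E:K_n(x,x)\le2n/\theta\}$ has $\mu(E_n)\ge\theta/2$. Put $\rho=(\theta/(8Mn))^{1/s}$. For $x\in E_n$,
$$\int_{I(x,\rho)}|K_n(x,y)|\,d\mu(y)\le\big(K_n(x,x)M\rho^s\big)^{1/2}\le\tfrac12 .$$
Define
$$U_k(x)=\int_{|x-y|>\rho}\frac{|\varphi_k(y)|}{|x-y|}\,d\mu(y).$$
By (4) and (5),
$$\tfrac12\le a_n\big(|\varphi_n(x)|U_{n-1}(x)+|\varphi_{n-1}(x)|U_n(x)\big)\qquad(x\in E_n).\tag{8}$$
Fubini's theorem and a dyadic decomposition give
$$\int_EU_k\,d\mu\le\|\varphi_k\|_1\sum_{j\ge0}\frac{M(2^{j+2}\rho)^s}{2^j\rho}\le C\rho^{s-1}\|\varphi_k\|_1 .$$
By Markov's inequality, each of the four estimates
$$|\varphi_k(x)|\le\frac{10}\theta\|\varphi_k\|_1,\qquad U_k(x)\le\frac{10}\theta C\rho^{s-1}\|\varphi_k\|_1\qquad(k=n-1,n)$$
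fails on a subset of $E$ of $\mu$-measure at most $\theta/10$. So all four hold at some point of $E_n$. At that point (8) gives
$$a_n\|\varphi_n\|_1\|\varphi_{n-1}\|_1\gtrsim\rho^{1-s}\asymp n^{1-1/s}.\qquad∎$$

The next lemma removes the factor $a_n$. It does not require compact support.

**Lemma 4.** *Let $s$ be as in Lemma 3, let $w=1$, and suppose $B<\infty$. Fix $0<\eta<1$ and put $\lambda=(1/s-1)/(2-\eta)$. Then*
$$\|\varphi_n\|_r\gtrsim(n+1)^{-\lambda},\qquad\|\varphi_n\|_q\lesssim(n+1)^{\lambda}.$$

*Proof.* The case $n=0$ is trivial, so let $n\ge1$. We have $\|\varphi_k\|_r\|\varphi_k\|_q\le B$ for all $k$. Since
$$\frac1r=\eta\tau+\frac{1-\eta}r+\frac\eta2,$$
Hölder's inequality and the finiteness of the moments give
$$\|x\varphi_n\|_r\le\|x\|_{1/(\eta\tau)}\|\varphi_n\|_r^{1-\eta}\|\varphi_n\|_2^{\eta}\lesssim\|\varphi_n\|_r^{1-\eta}.$$
Also $a_n\le\|x\varphi_n\|_r\|\varphi_{n-1}\|_q$. Hence
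$$a_n\|\varphi_n\|_1\|\varphi_{n-1}\|_1\le B\,\|x\varphi_n\|_r\|\varphi_n\|_r\lesssim\|\varphi_n\|_r^{2-\eta}.$$
Now (6) gives the first estimate, and $\|\varphi_n\|_q\le B/\|\varphi_n\|_r$ gives the second. ∎

## 5. Proof of Theorem A

We may assume $B<\infty$. Fix $0<s<\dim\mu$ and $0<\eta<1$, and let $\lambda$ be as in Lemma 4. For $f=\sum_{n<N}c_ne_n$ we have
$$\|f\|_2^2=\sum_{n<N}\frac{c_n^2}{\|\varphi_n\|_p^2}.$$
Lemma 4 therefore gives
$$\|c\|_{\ell_2}\lesssim N^\lambda\|f\|_2\quad(p>2),\qquad\|c\|_{\ell_2}\gtrsim N^{-\lambda}\|f\|_2\quad(p<2).$$
Taking $f$ from Lemma 2, we get $R_N\gtrsim N^{\tau-\lambda}$ in both cases. As $s\uparrow\dim\mu$ and $\eta\downarrow0$,
$$\tau-\lambda\longrightarrow\frac1r-\frac1{2\dim\mu}>0 .$$
Choose $s$ and $\eta$ with $\tau-\lambda>\delta$. Then (1) gives both stated bounds. Taking $\delta>0$ shows that $\mathbf g_N\to\infty$, so the system is not quasi-greedy. ∎

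## 6. Proof of Theorem B

### Part (a)

Suppose $B<\infty$. Lemma 4 with $s=1$ gives $\sup_n\|\varphi_n\|_q<\infty$. Since $1/2=\tau+1/q$,
$$(a_{n+1}^2+b_n^2+a_n^2)^{1/2}=\|x\varphi_n\|_2\le\|x\|_{1/\tau}\|\varphi_n\|_q\le M$$
for a constant $M$. By the recurrence, $\|xf\|_2\le3M\|f\|_2$ for every polynomial $f$. Hence $\|x^k\|_2\le(3M)^k$ for all $k$. This forces $\operatorname{supp}\mu\subset[-3M,3M]$.

### Part (b)

We may assume $B<\infty$ and $N\ge2$. After an affine change of variable, $\operatorname{supp}\mu\subset[-\frac12,\frac12]$.

**Step 1: the norms $\|\varphi_n\|_X$.** Since $a_n\le1/2$ and $\|\varphi_{n-1}\|_1\le1$, Lemma 3 gives an $\varepsilon>0$ with $\|\varphi_n\|_1\ge2\varepsilon$ for all $n$. By the Cauchy–Schwarz inequality,
$$2\varepsilon\le\varepsilon+\mu\{|\varphi_n|>\varepsilon\}^{1/2},$$
so $\mu\{|\varphi_n|>\varepsilon\}\ge\varepsilon^2$.

Choose $M$ with $\mu\{1/M\le w\le M\}>1-\varepsilon^2/2$. On a set of measure at least $\varepsilon^2/2$, both $|\varphi_n|w$ and $|\varphi_n|/w$ exceed $\varepsilon/M$. So $\|\varphi_nw\|_p$ and $\|\varphi_n/w\|_{p'}$ are bounded below. Their product is at most $B$, so both are also bounded above. In particular,
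$$\|\varphi_n\|_X\asymp1,\qquad \|(c_n(f))\|_{\ell_2}\asymp\|f\|_2\quad\text{for polynomials }f.\tag{9}$$

**Step 2: a Fejér-type polynomial.** Consider the measures $\mu$ and $w^p\mu$. If $p>2$, consider also $w^{-p'}\mu$, which is finite because $\|\varphi_0/w\|_{p'}<\infty$. At Lebesgue almost every point of $\{\mu'>0\}$, each of these measures has a finite positive derivative. So there is a set $E\subset[-\frac12,\frac12]$ with $|E|>0$ such that, for each of these measures $\nu$,
$$\nu(I(y,\rho))\asymp\rho\qquad\text{uniformly for }y\in E,\ 0<\rho\le1.\tag{10}$$

Let $m$ be the largest odd integer not exceeding $N/2$, so that $m\asymp N$. Let $T_m$ be the Chebyshev polynomial of degree $m$, and put
$$F_y(x)=\frac{T_m(x-y)^2}{m(x-y)^2}.$$
This is a polynomial of degree $2m-2<N$. Since $|T_m(\sin u)|=|\sin mu|$,
$$0\le F_y(x)\le\min\Big\{m,\frac1{m(x-y)^2}\Big\}\quad(|x-y|\le1),\qquad F_y(x)\ge\frac{4m}{\pi^2}\quad\Big(|x-y|\le\frac1m\Big).\tag{11}$$
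A dyadic decomposition and (10) give $\int F_y\,d\nu\lesssim1$ for $y\in E$. Using (10) and (11) again, for each fixed $t\ge1$ we get
$$\int F_y^t\,d\nu\asymp N^{t-1}\qquad(y\in E).\tag{12}$$
Thus $\|F_y\|_X\asymp N^{1-1/p}$ and $\|F_y\|_2\asymp N^{1/2}$. By (9), $R_N\gtrsim N^\tau$. Now (1) gives the bound for $\mathbf L_N$, and the bound for $\mathbf g_N$ when $p<2$.

**Step 3: removing the logarithm for $p>2$.** By (9), Hölder's inequality and (12), for $y\in E$,
$$|c_n(F_y)|^p\lesssim\Big(\int F_y|\varphi_nw|^pd\mu\Big)\Big(\int F_yw^{-p'}d\mu\Big)^{p-1}\lesssim\int F_y|\varphi_nw|^pd\mu .$$
By (11), $\int_EF_y(x)\,dy\le4$ for $x\in\operatorname{supp}\mu$. Hence
$$\int_E\sum_{n<N}|c_n(F_y)|^p\,dy\lesssim N.$$
For some $y\in E$ the integrand is $\lesssim N$. The coefficients of this $F_y$ satisfy $c_k^*\lesssim(N/k)^{1/p}$. Since $1/2+1/p<1$, inequality (2) gives
$$N^{1-1/p}\lesssim\|F_y\|_X\lesssim\mathbf g_NN^{1/p}\sum_{k\le N}k^{-1/2-1/p}\lesssim\mathbf g_NN^{1/2}.$$
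Therefore $\mathbf g_N\gtrsim N^\tau$.

### Part (c)

The support is compact because $\varphi_1$ is bounded, so the lower bounds follow from (b). The upper bound is Temlyakov's argument [15], which we include for completeness.

Here $B<\infty$, so (9) holds. If $u$ is a combination of at most $2N$ of the $\varphi_n$, then $\|u\|_\infty\lesssim\sqrt N\|u\|_2$, and hence $\|u\|_q\lesssim N^\tau\|u\|_2$. By duality, $\|P_Dg\|_2\lesssim N^\tau\|g\|_r$ when $|D|\le2N$. For such $u$ and $D$, whether $p>2$ or $p<2$, it follows that
$$\|u\|_2\lesssim\|P_Dg\|_2\quad\Longrightarrow\quad\|u\|_p\lesssim N^\tau\|g\|_p.\tag{13}$$

Let $A$ be greedy for $f$, and let $h\in\operatorname{span}\{e_n:n\in S\}$ with $|S|=|A|\le N$. Put $g=f-h$. Then
$$f-P_Af=g-P_{A\cup S}\,g+P_{S\setminus A}f.$$
Since $A$ is greedy and $|S\setminus A|=|A\setminus S|$, (9) gives
$$\|P_{S\setminus A}f\|_2\lesssim\|P_{A\setminus S}f\|_2=\|P_{A\setminus S}\,g\|_2 .$$
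Applying (13) to the two projections yields $\|f-P_Af\|_p\lesssim N^\tau\|f-h\|_p$. Thus $\mathbf g_N\le1+\mathbf L_N\lesssim N^\tau$. ∎

## 7. Proof of Theorem C

In this section, norms and inner products refer to Lebesgue measure on $[0,1)$. We construct a function $Y$ whose distribution $\mu$ has the property that the functions $\varphi_n\circ Y$ are close to a Haar system.

### General Haar systems

Let $\Pi_0=\{[0,1)\}$, and let the partition $\Pi_n$ be obtained from $\Pi_{n-1}$ by splitting one interval in two. Let $H_n$ be the $(n+1)$-dimensional space of functions constant on the intervals of $\Pi_n$. Put $h_0=1$, and let $h_n$ be an $L_2$-unit vector in $H_n\ominus H_{n-1}$.

We use Kamont's theorem [6]: *if the mesh of $\Pi_n$ tends to zero, then $(h_n/\|h_n\|_p)$ is a greedy basis of $L_p[0,1)$ for every $1<p<\infty$.*

If the two new intervals are $I$ and $I'$, with $|I|=\varepsilon\le|I'|$, then
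$$h_n=\pm\Big(\frac{|I||I'|}{|I|+|I'|}\Big)^{1/2}\Big(\frac{1_I}{|I|}-\frac{1_{I'}}{|I'|}\Big).$$
Consequently
$$\|h_n\|_t\le2\varepsilon^{1/t-1/2}\qquad(t\ge1).\tag{14}$$

### Polynomial projections

Let $\mathcal Y$ be the complete metric space of measurable functions $Y:[0,1)\to[-1,1]$, with the $L_1$ metric. Let $\mathcal U_n\subset\mathcal Y$ be the open set on which the Gram matrix $G=(\int Y^{j+k})_{0\le j,k\le n}$ is invertible. For $Y\in\mathcal U_n$, the orthogonal projection onto $\operatorname{span}\{1,Y,\dots,Y^n\}$ is
$$Q_n^Yf=\sum_{j,k=0}^n(G^{-1})_{jk}\langle f,Y^k\rangle Y^j.$$
It has three properties. The first two follow from the formula, and the third from Lagrange interpolation.

1. For fixed bounded $f$ and $t<\infty$, the map $Y\mapsto Q_n^Yf$ is continuous from $\mathcal U_n$ to $L_t$.
2. The norm $\|Q_n^Y\|_{L_1\to L_\infty}$ is locally bounded on $\mathcal U_n$.
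3. If $Y\in H_n\cap\mathcal Y$ takes $n+1$ distinct values, then $Y\in\mathcal U_n$ and $Q_n^Y$ is the orthogonal projection onto $H_n$.

### The construction

Enumerate the nonempty open subintervals of $(-1,1)$ with rational endpoints as $J_1,J_2,\dots$. Start with $Y_0=0$ and $\mathcal B_0=\mathcal Y$. For $n\ge1$ we choose:

- a partition $\Pi_n$;
- a function $Y_n\in H_n\cap\mathcal Y$ with $n+1$ distinct values;
- a closed ball $\mathcal B_n\subset\mathcal B_{n-1}\cap\mathcal U_n$, centered at $Y_n$, with radius in $(0,2^{-n}]$.

We require that every $Y\in\mathcal B_n$ satisfy
$$\|h_n\|_{n+1}\,\big\|(Q_n^Y-Q_{n-1}^Y)h_n-h_n\big\|_{n+1}<2^{-n},\tag{15}$$
$$|\{Y\in J_{n/2}\}|>0\quad\text{if $n$ is even}.\tag{16}$$

Both conditions are open in $Y$. So it suffices to find $\Pi_n$ and $Y_n$, with $Y_n$ in the interior of $\mathcal B_{n-1}$, such that they hold at $Y=Y_n$. By property 3, the left side of (15) at $Y=Y_n$ equals
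$$\|h_n\|_{n+1}\,\|Q_{n-1}^{Y_n}h_n\|_{n+1}.\tag{17}$$

*Odd $n$.* Bisect a longest interval of $\Pi_{n-1}$. This fixes $h_n$. Obtain $Y_n$ by changing the value of $Y_{n-1}$ on one half by a small nonzero amount, staying in $[-1,1]$. As that amount tends to zero, properties 1 and 3 give
$$Q_{n-1}^{Y_n}h_n\to Q_{n-1}^{Y_{n-1}}h_n=0\quad\text{in }L_{n+1}.$$
So a sufficiently small change works.

*Even $n$.* Split off a subinterval of length $\varepsilon$ from one end of an interval of $\Pi_{n-1}$. On it, give $Y_n$ a value in $J_{n/2}$ that $Y_{n-1}$ does not take. Elsewhere put $Y_n=Y_{n-1}$. Then (16) holds and $\|Y_n-Y_{n-1}\|_1\le2\varepsilon$. By property 2 and (14), for small $\varepsilon$ the quantity (17) is at most
$$C\|h_n\|_{n+1}\|h_n\|_1\le4C\varepsilon^{1/(n+1)},$$
with $C$ independent of $\varepsilon$. So a sufficiently small $\varepsilon$ works.

Because a longest interval is bisected infinitely often, the mesh of $\Pi_n$ tends to zero.

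### Conclusion

Let $Y\in\bigcap_n\mathcal B_n$, and let $\mu$ be its distribution. By (16), $\operatorname{supp}\mu=[-1,1]$. Put
$$v_0=1,\qquad v_n=(Q_n^Y-Q_{n-1}^Y)h_n\quad(n\ge1).$$
Each $v_n$ is a scalar multiple of $\varphi_n\circ Y$, so the $v_n$ are bounded and mutually orthogonal. They are nonzero, because $\|h_n\|_{n+1}\ge1$ and (15) give $\|v_n-h_n\|_2<1$.

Fix $1<p<\infty$, and define an operator on $L_p[0,1)$ by
$$Tf=f+\sum_{n\ge1}\langle f,h_n\rangle(v_n-h_n).$$
When $n+1\ge\max\{p,p'\}$, the $n$th rank-one term has norm at most $2^{-n}$, by (15). Thus $T-I$ is compact, and $Th_n=v_n$.

The identity $\langle Tf,v_n\rangle=\|v_n\|_2^2\langle f,h_n\rangle$ holds on the span of the $h_k$, and hence on all of $L_p$. So $T$ is injective. By the Fredholm alternative it is an isomorphism of $L_p[0,1)$ onto itself.

In particular $\|v_n\|_p\asymp\|h_n\|_p$. An unconditional democratic basis remains so under an isomorphism, and under multiplication by scalars whose moduli are bounded above and away from zero. By Kamont's theorem, the normalized functions $\varphi_n\circ Y$ are therefore a greedy basis of $L_p[0,1)$.

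The isometry $f\mapsto f\circ Y$ from $L_p(\mu)$ to $L_p[0,1)$ is onto, since its range is closed and contains every $v_n$. Hence the normalized $\varphi_n$ are a greedy basis of $L_p(\mu)$.

Finally, surjectivity shows that the identity function on $[0,1)$ agrees almost everywhere with a function of $Y$. So $Y$ is not constant on any set of positive measure, and $\mu$ has no atoms. ∎

## References

1. F. Albiac, J. L. Ansorena, P. M. Berná, *New parameters and Lebesgue-type estimates in greedy approximation*, Forum Math. Sigma 10 (2022); arXiv:2104.10912.
2. F. Albiac, J. L. Ansorena, Ó. Ciaurri, J. L. Varona, *Unconditional and quasi-greedy bases in $L_p$ with applications to Jacobi polynomials Fourier series*, Rev. Mat. Iberoam. 35 (2019); arXiv:1507.05934.
3. S. J. Dilworth, N. J. Kalton, D. Kutzarova, V. N. Temlyakov, *The thresholding greedy algorithm, greedy bases, and duality*, Constr. Approx. 19 (2003), 575–597.
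4. A. Córdoba, P. Fernández, *Convergence and divergence of decreasing rearranged Fourier series*, SIAM J. Math. Anal. 29 (1998), 1129–1139.
5. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed., Wiley, 2003.
6. A. Kamont, *General Haar systems and greedy approximation*, Studia Math. 145 (2001), 165–184.
7. S. V. Konyagin, V. N. Temlyakov, *A remark on greedy approximation in Banach spaces*, East J. Approx. 5 (1999), 365–379.
8. L. H. Loomis, *A note on the Hilbert transform*, Bull. Amer. Math. Soc. 52 (1946), 1082–1086.
9. A. Máté, P. Nevai, V. Totik, *Necessary conditions for weighted mean convergence of Fourier series in orthogonal polynomials*, J. Approx. Theory 46 (1986), 314–322.
10. M. Nielsen, *An example of an almost greedy uniformly bounded orthonormal basis for $L_p(0,1)$*, J. Approx. Theory 149 (2007); arXiv:math/0611890.
11. M. Nielsen, *Trigonometric quasi-greedy bases for $L^p(\mathbb T;w)$*, arXiv:math/0611892.
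12. M. Nielsen, *Divergence of decreasing rearranged Fourier series on every infinite compact abelian group*, arXiv:2609.03506.
13. J. Obermaier, R. Szwarc, *Orthogonal polynomials of discrete variable and boundedness of Dirichlet kernel*, arXiv:math/0509241.
14. H. Pollard, *The mean convergence of orthogonal series. II*, Trans. Amer. Math. Soc. 63 (1948), 355–367.
15. V. N. Temlyakov, *Greedy algorithm and $m$-term trigonometric approximation*, Constr. Approx. 14 (1998), 569–587.
16. P. Wojtaszczyk, *Greedy algorithm for general biorthogonal systems*, J. Approx. Theory 107 (2000), 293–314.
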